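# Exact quantum Bäcklund transformations for open q-boson chains and the quantum nonlinear Schrödinger field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korff proved that conjugation by Baxter's operator of the periodic q-boson chain obeys the classical Bäcklund equations, with no quantum corrections. He asked for extensions to other boundary conditions and to the continuum. We give both. For the open chain with four boundary parameters, we find a factorised kernel for the Baxter operator and derive exact local Bäcklund equations, including those at the two ends. On the ring we obtain a two-parameter theorem that contains Korff's. For the quantum nonlinear Schrödinger field on a circle, we prove that the classical Bäcklund equations hold exactly on an explicit dense domain.

## 1. Known and new results

Put $t=q^2$. On a ring of q-bosons let $\tilde b=Q^+(v)\,b\,Q^+(v)^{-1}$, where $Q^+$ is Korff's Baxter operator with twist $z=1$. His main theorem [K, Theorem 5.2] states
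$$
\tilde\beta_j-\beta_j=v(1-\beta_j^*\tilde\beta_j)\tilde\beta_{j-1},\qquad
\tilde\beta_j^*-\beta_j^*=v\beta_{j+1}^*(\beta_j^*\tilde\beta_j-1).\tag{1}
$$
These equations do not contain $q$. They are Suris's classical discretisation [S] of the right-moving part of the Ablowitz–Ladik flow. Korff [K, §7.3] lists three further problems: the full time evolution, other boundary conditions, and the continuum model.

The closest other results I know are these.

* Zullo [Z] gave a q-integral Baxter operator for the ring. Doikou and Findlay [DF] obtained relations similar to (1) from a Darboux matrix, and quantum Lax pairs for open chains.
* Van Diejen and Emsiz [DE] diagonalised the open chain with two boundary parameters. Van Diejen, Emsiz and Zurrián [DEZ] treated four parameters. Their commuting integrals come from the centre of a double affine Hecke algebra, so an operator with the Baxter polynomial as eigenvalue exists abstractly. To my knowledge, neither a closed kernel for it nor its Bäcklund equations were known.
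* Belousov and Derkachov [BD] identified Tsvetkov's normally ordered exponential [T] as the Q-operator of the quantum nonlinear Schrödinger (NLS) model. They left its connection with the Bäcklund transformation for future work.

This paper proves the following.

1. **Theorem 1** gives an explicit factorised kernel for the Baxter operator of the four-parameter open chain.
2. **Theorem 2** gives exact Bäcklund equations with $q$-independent coefficients for that chain, and for the ring with both directions of hopping. Equation (1) is the special case of the ring with $w=0$. We also prove that the classical limit exists and is a Bäcklund transformation obeying the same equations.
3. **Theorem 3** gives the exact Bäcklund equations for the quantum NLS field.

The classical lattice map is constructed as a formal series in the Bäcklund parameters. Theorem 3 is proved directly in the continuum, for repulsive coupling; I do not claim convergence of the lattice operators.

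## 2. The lattice theorems

### The models

Write $(a)_m=\prod_{i=0}^{m-1}(1-at^i)$ and $e(s)=\sum_{m\ge0}s^m/(t)_m$. The parameters $t,g_\pm,c_\pm$ are indeterminates, or complex numbers with $0<|t|<1$ and $|c_\pm|<1$. Fix $n\ge2$. We treat two geometries together.

* **Ring.** Indices are taken mod $n$, and the bonds are $(j,j+1)$ for $1\le j\le n$. All $g_j,c_j$ are zero. The Bäcklund parameters $v,w$ are independent.
* **Interval.** The bonds are $(j,j+1)$ for $1\le j<n$. We set $(g_1,c_1)=(g_-,c_-)$, $(g_n,c_n)=(g_+,c_+)$, and $g_j=c_j=0$ otherwise. We put $w=v$ and $x_0=y_0=x_{n+1}=y_{n+1}=0$.

The Fock space $F=\bigoplus_kF_k$ is the polynomial ring in $x_1,\dots,x_n$, graded by degree. Multiplication by $x_j$ is the creation operator $\beta_j^*$. Let $K_j$ be the substitution $x_j\mapsto tx_j$, and put
$$
\beta_j=x_j^{-1}(1-K_j),\qquad B_j=(1-c_jK_j)\beta_j,\qquad \alpha_j=x_j(1-c_jK_j)^{-1}.
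$$
The Hamiltonian is
$$
H=\sum_{\text{bonds}}(x_{j+1}B_j+x_jB_{j+1})+\sum_jg_j(1-K_j).
$$
On the interval, $H/(1-t)$ is the Hamiltonian of [DEZ].

Let $\tau$ denote transposition for the bilinear form $\langle x^m,x^{m'}\rangle=\delta_{mm'}\prod_j(t)_{m_j}(c_j)_{m_j}$. Then $x_j^\tau=B_j$, $K_j^\tau=K_j$ and $\alpha_j^\tau=\beta_j$.

Take commuting variables $y_j$, put $p_j=x_jy_j$, and define
$$
E(x,y)=\prod_jE_j(p_j),\qquad E_j(s)=\sum_m\frac{s^m}{(t)_m(c_j)_m}.
$$
This is the reproducing kernel of the form. An operator $b$ is determined by its kernel $b_xE$, and
$$
b_xE=(b^\tau)_yE.\tag{2}
$$
The subscript indicates the variables on which the operator acts.

### The Baxter operator

Define $Q$ by $Q_xE=G$, where
$$
G=\Gamma\prod_j\varphi_j(p_j),\qquad
\Gamma=\prod_je(vwp_j)\prod_{\text{bonds}}\frac{e(vx_{j+1}y_j)\,e(wx_jy_{j+1})}{e(vwp_jp_{j+1})},\tag{3}
$$
$$
\varphi_j(s)=\sum_{m\ge0}\frac{s^m}{(t)_m(c_j)_m}\prod_{i=0}^{m-1}\bigl(1+g_jvt^i+c_jv^2t^{2i}\bigr).
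$$
Thus $\varphi_j=e$ except at the two ends, where it is a ${}_2\phi_1$ series.

We recall the Bethe functions of the interval, which are the hyperoctahedral Hall–Littlewood polynomials used in [DEZ]. Put
$$
f_\pm(u)=1-g_\pm u+c_\pm u^2,\qquad \sigma(u,u')=(1-tuu')(1-tu/u').
$$
Let $\xi=(\xi_1,\dots,\xi_k)$, with the $2k$ numbers $\xi_j^{\pm1}$ distinct, solve the Bethe equations
$$
\xi_j^{2(n+k)}f_-(\xi_j^{-1})f_+(\xi_j^{-1})\prod_{i\ne j}\sigma(\xi_j^{-1},\xi_i)
=f_-(\xi_j)f_+(\xi_j)\prod_{i\ne j}\sigma(\xi_j,\xi_i).\tag{4}
$$
For $a\in\mathbb Z^k$ set $\Psi_\xi(a)=\sum_\eta C(\eta)\eta_1^{a_1}\cdots\eta_k^{a_k}$. Here $\eta$ runs over the orbit of $\xi$ under permutations and inversions of coordinates, and
$$
C(\eta)=\frac1{\Delta(\eta)}\prod_j\eta_j^{j-1}f_-(\eta_j^{-1})\prod_{i<j}\sigma(\eta_j^{-1},\eta_i),
$$
$$
\Delta(\eta)=\prod_j(\eta_j-\eta_j^{-1})\prod_{i<j}(\eta_j+\eta_j^{-1}-\eta_i-\eta_i^{-1}).
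$$
We regard $\Psi_\xi$ as the covector on $F_k$ that sends $x_{a_1}\cdots x_{a_k}$ to $\Psi_\xi(a)$ for $a_1\le\dots\le a_k$.

**Theorem 1.**

(a) $Q$ preserves each $F_k$ and is polynomial in $v,w$ there. Its coefficients commute with each other and with $H$. For $w=v$ we have $Q=1+vH/(1-t)+O(v^2)$.

(b) On the ring, $Q=Q^+(-w)^\tau Q^+(-v)$.

(c) On the interval, the eigenvalue of $Q$ on a Bethe covector is the Baxter polynomial:
$$
\Psi_\xi\circ Q=\prod_{j=1}^k(1+v\xi_j)(1+v\xi_j^{-1})\;\Psi_\xi .
$$

Suppose $g_\pm=a_\pm+\hat a_\pm$ and $c_\pm=a_\pm\hat a_\pm$, with $t,a_\pm,\hat a_\pm\in(-1,1)\setminus\{0\}$. By [DEZ, Theorem 3.1 and the remarks after it], there is then a basis of Bethe covectors with all $|\xi_j|=1$. In this range, (c) shows that $Q$ is invertible whenever $|v|\ne1$.

### The Bäcklund equations

Since $Q\equiv1$ modulo $(v,w)$, it is always invertible as a formal series. Write $\tilde b=QbQ^{-1}$. **In operator equations, $y_j$ stands for $\tilde B_j$.**

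The symbol $:\!\cdots\!:$ means: expand in $v,w$, then move all tilded letters to the right of all untilded letters, keeping the order within each group. This is the ordering in (1).

Define the commutative power series
$$
\rho_j=\frac{1-p_j}{1+g_jvp_j},\qquad
M_j=\frac{1-vwp_j}{(1-vwp_{j-1}p_j)(1-vwp_jp_{j+1})},
$$
$$
W_j=M_j(1-vx_jy_{j-1})(1-wx_jy_{j+1}),\qquad U_j=(W_j^{-1}-1)/x_j,
$$
$$
W'_j=M_j(1-vx_{j+1}y_j)(1-wx_{j-1}y_j),\qquad U'_j=(W_j'^{-1}-1)/y_j.
$$
The divisions by $x_j$ and $y_j$, here and in (5), are exact and are performed before ordering. Finally put
$$
\kappa_j=W_j^{-1}K_j,\quad d_j=\beta_j-U_jK_j,\qquad
\kappa_j'=\tilde K_jW_j'^{-1},\quad d_j'=\tilde\alpha_j-\tilde K_jU_j'.
$$

**Theorem 2.** (a) At every site with $c_j=0$,
$$
\beta_j=\;:\!\frac{1-\rho_jW_j}{x_j}\!:\,,\qquad
\tilde x_j=\;:\!\frac{1-\rho_jW'_j}{y_j}\!:\,.\tag{5}
$$
At every site, in particular at an end with $c_j\neq0$,
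$$
\begin{aligned}
:\!(1-c_j\kappa_j)d_j\!:\;&=\;:\!y_j(1+g_jv\kappa_j+c_jv^2\kappa_j^2)\!:\,,\\
:\!d'_j(1-c_j\kappa'_j)\!:\;&=\;:\!x_j(1+g_jv\kappa'_j+c_jv^2\kappa_j'^2)\!:\,,\\
:\!\kappa_j\!:\;&=\;:\!\kappa_j'\!:\,.
\end{aligned}\tag{6}
$$
These identities hold as formal series, and also for all numerical $v,w$ at which $Q$ is invertible. Their coefficients do not depend on $t$.

For (b) and (c), let $t,g_\pm$ be indeterminates, and let each $c_\pm$ be an indeterminate or zero. Let $A$ be the $\mathbb C[t^{\pm1},g_\pm,c_\pm]$-algebra generated by all $x_j,B_j,K_j$. The *Bäcklund system* consists of (5) where $c_j=0$ and (6) elsewhere.

(b) The map $b\mapsto\tilde b$ sends $A$ into $A[[v,w]]$. In particular, it has no pole at $t=1$. The Bäcklund system determines this homomorphism recursively.

(c) Setting $t=1$ gives a Poisson automorphism of $A_0[[v,w]]$, where $A_0=A/(t-1)A$. It obeys the same system with commuting letters and fixes the classical Hamiltonian. The automorphisms for different Bäcklund parameters commute.

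A Poisson map that fixes $H$ sends solutions of the classical chain to solutions. So the exact quantum equations are those of a classical Bäcklund transformation.

On the ring with $w=0$, (5) becomes
$$
\beta_j=\tilde\beta_j+v(1-x_j\tilde\beta_j)\tilde\beta_{j-1},\qquad
\tilde x_j=x_j+vx_{j+1}(1-x_j\tilde\beta_j).
$$
Since $Q=Q^+(-v)$ in this case, this is Korff's theorem (1).

## 3. Proof of Theorem 1

We use four classical identities [GR, Ch. 1; A, Ch. 3].

* **(E1)** $e(ts)=(1-s)e(s)$.
* **(E2)** If $YX=tXY$, then $e(X+Y)=e(X)e(Y)$.
* **(E3)** For commuting $X,Y$,
$$\sum_{a,b}\frac{t^{ab}X^aY^b}{(t)_a(t)_b}=e(Y)\sum_a\frac{(Y)_aX^a}{(t)_a}=\frac{e(X)e(Y)}{e(XY)}.$$
* **(E4)** (Rogers' q-Mehler formula.) If $\langle z^m,z^{m'}\rangle=\delta_{mm'}(t)_m$, then
$$\langle e(az)e(bz),e(cz)e(dz)\rangle=\frac{e(ac)e(ad)e(bc)e(bd)}{e(abcd)}.$$

The kernel $G$ is a series in the products $x_iy_j$, with coefficients polynomial in $v,w$. This gives the first sentence of (a). For $w=v$, expand (3) to first order, using $B_jE=y_jE$ and $\sum_{i<m}t^i=(1-t^m)/(1-t)$. The result is $G=E+vHE/(1-t)+O(v^2)$. It remains to prove (b), (c) and the mutual commutativity of the coefficients.

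### 3.1. The ring

Korff's formula [K, Lemma 4.1] says that $Q^+(-v)$ is $\prod_je(vx_{j+1}\beta_j)$ with all $x$'s placed to the left. Hence the kernels of $Q^+(-v)$ and $Q^+(-w)^\tau$ are respectively
$$
\prod_je(x_jy_j)e(vx_jy_{j-1}),\qquad \prod_je(x_jy_j)e(wx_{j-1}y_j).
$$
The kernel of $Q^+(-w)^\tau Q^+(-v)$ is therefore
$$
\prod_j\bigl\langle e(x_jz)e(wx_{j-1}z),\;e(y_jz)e(vy_{j-1}z)\bigr\rangle .
$$
By (E4) this equals $G$, which proves (b).

Let $T(u)=\operatorname{tr}L_n(u)\cdots L_1(u)$ with $L_j(u)=\begin{pmatrix}1&ux_j\\ \beta_j&u\end{pmatrix}$. By [K, Proposition 3.2, Theorem 4.2], the coefficients of $T$ commute, and on $F_k$
$$
T(u)Q^+(u)=Q^+(tu)+t^ku^nQ^+(u/t).
$$
So on $F_k$ the coefficients of $Q^+$ are polynomials in those of $T$. Applying $\tau$ to the entries of $L_j(u)$ gives $uPL_j(1/u)P$, where $P=\begin{pmatrix}0&1\\1&0\end{pmatrix}$. Thus $T(u)^\tau=u^nT(1/u)$, and the coefficients of $(Q^+)^\tau$ lie in the same commutative algebra. This proves (a) on the ring.

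### 3.2. The interval: an auxiliary algebra

Let $\mathcal U$ be the graded algebra with generators $Z_a$, $a\in\mathbb Z$, and relations $R_{a,b}=0$, where
$$
R_{a,b}=Z_{a+1}Z_b-tZ_aZ_{b+1}+Z_{b+1}Z_a-tZ_bZ_{a+1}.
$$
These are the exchange relations of Jing's Hall–Littlewood vertex operators [J]. They include
$$
Z_{a+1}Z_a=tZ_aZ_{a+1},\qquad Z_2Z_0=tZ_0Z_2-(1-t)Z_1^2.\tag{7}
$$
A substitution $Z_a\mapsto\sum_ru_rZ_{a+r}$ with scalar $u_r$ sends $R_{a,b}$ to $\sum_{r,s}u_ru_sR_{a+r,b+s}$. Hence $\theta_\pm Z_a=Z_a+vZ_{a\pm1}$ define endomorphisms of $\mathcal U[v]$. Put $\theta=\theta_-\theta_+$, so that
$$
\theta Z_a=vZ_{a-1}+(1+v^2)Z_a+vZ_{a+1}.
$$
The two boundaries are encoded by the one-sided ideals
$$
J_-=(Z_0-g_-Z_1+c_-Z_2)\,\mathcal U,\qquad
J_+=\mathcal U\,(Z_{n+1}-g_+Z_n+c_+Z_{n-1}).
$$

**Lemma 1.** The rule $Z_{a_1}\cdots Z_{a_k}\mapsto\Psi_\xi(a)$ defines a linear functional on the degree $k$ part of $\mathcal U$. It vanishes on $J_-+J_+$, and
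$$
\Psi_\xi\circ\theta=\prod_j(1+v\xi_j)(1+v\xi_j^{-1})\,\Psi_\xi.
$$

*Proof.* The denominator $\Delta$ changes sign under each transposition and each inversion. The expression
$$
(\eta_i-t\eta_{i+1})\,\eta_{i+1}\,\sigma(\eta_{i+1}^{-1},\eta_i)
=(\eta_i-t\eta_{i+1})(\eta_{i+1}-t\eta_i)\Bigl(1-\frac t{\eta_i\eta_{i+1}}\Bigr)
$$
is symmetric in $\eta_i,\eta_{i+1}$. So $(\eta_i-t\eta_{i+1})C(\eta)$ is antisymmetric in them. Therefore $\Psi_\xi(\dots,a+1,b,\dots)-t\Psi_\xi(\dots,a,b+1,\dots)$ is antisymmetric in $a,b$. This is the relation $R_{a,b}=0$.

Since $\sigma(u,u')=\sigma(u,1/u')$, the function $f_-(\eta_1)C(\eta)$ is odd under $\eta_1\mapsto\eta_1^{-1}$. Pairing terms shows that $\Psi_\xi$ kills $J_-$.

Every point $\eta$ of the orbit satisfies (4). The equation with $j=k$ implies that $\eta_k^{n+1}f_+(\eta_k^{-1})C(\eta)$ changes sign under $\eta_k\mapsto\eta_k^{-1}$. So $\Psi_\xi$ kills $J_+$.

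Finally, $\theta$ multiplies each plane wave by $\prod_j(v\eta_j^{-1}+1+v^2+v\eta_j)$, which is constant on the orbit. ∎

### 3.3. The boundary factor

Put $\omega_j(s)=\varphi_j(s)e(v^2s)$.

**Lemma 2.** As power series in $y$,
$$
E_1(y\,\theta Z_1)\equiv\omega_1(yZ_1)\,e(vyZ_2)\pmod{J_-},
$$
$$
E_n(y\,\theta Z_n)\equiv e(vyZ_{n-1})\,\omega_n(yZ_n)\pmod{J_+}.
$$

*Proof.* Reversing words and sending $Z_a\mapsto Z_{n+1-a}$ maps $R_{a,b}$ to $R_{n-b,n-a}$. It therefore defines an anti-automorphism, which commutes with $\theta$ and exchanges the roles of the two ends. So it suffices to prove the first congruence. Write $g,c,\varphi,\omega$ for the data at site 1.

The series defining $\varphi$ gives
$$
(1-s)\varphi(s)-(1+c/t+gvs)\varphi(ts)+(c/t)(1-tv^2s)\varphi(t^2s)=0.
$$
Multiply by $(1-v^2s)e(v^2s)$ and use (E1):
$$
(1-s)(1-v^2s)\omega(s)-(1+c/t+gvs)\omega(ts)+(c/t)\omega(t^2s)=0.
$$
Write $\omega(s)=\sum_a u_as^a$, with $u_0=1$ and $u_a=0$ for $a<0$. Then
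$$
(1-t^a)(1-ct^{a-1})u_a=(1+v^2+gvt^{a-1})u_{a-1}-v^2u_{a-2}.\tag{8}
$$

By (7) and induction on $b$,
$$
Z_2^bZ_0=t^bZ_0Z_2^b-t^{b-1}(1-t^b)Z_1^2Z_2^{b-1}.
$$
Put $[a,b]=Z_1^aZ_2^b$. Moving $Z_0$ to the far left and reducing modulo $J_-$ gives
$$
[a,b]Z_0\equiv gt^{a+b}[a+1,b]-ct^{2a+b}[a,b+1]-t^{b-1}(1-t^b)[a+2,b-1].
$$
With $Y=\theta Z_1$ it follows that
$$
\begin{aligned}
{}[a,b]\,Y\equiv{}&v(1-ct^{2a+b})[a,b+1]+t^b(1+v^2+gvt^a)[a+1,b]\\
&-vt^{b-1}(1-t^b)[a+2,b-1].
\end{aligned}
$$

Let $S_m=\sum_{a+b=m}u_av^b[a,b]/(t)_b$. This is the coefficient of $y^m$ in $\omega(yZ_1)e(vyZ_2)$. Apply the last congruence to $S_{m-1}Y$. For $a+b=m$, the resulting coefficient of $v^b[a,b]/(t)_b$ is
$$
(1-t^b)(1-ct^{2a+b-1})u_a+t^b\bigl[(1+v^2+gvt^{a-1})u_{a-1}-v^2u_{a-2}\bigr].
$$
By (8) this equals
$$
\bigl[(1-t^b)(1-ct^{2a+b-1})+t^b(1-t^a)(1-ct^{a-1})\bigr]u_a=(1-t^m)(1-ct^{m-1})u_a .
$$
Thus $S_{m-1}Y\equiv(1-t^m)(1-ct^{m-1})S_m$. Since $J_-$ is a right ideal and $S_0=1$, induction gives $Y^m\equiv(t)_m(c)_mS_m$. This is the assertion. ∎

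### 3.4. Eigenvalues

Define the linear map $\iota:F\to\mathcal U$ by $x^m\mapsto Z_1^{m_1}\cdots Z_n^{m_n}$. Then
$$
\theta\iota E=E_1(y_1\theta Z_1)\cdots E_n(y_n\theta Z_n).
$$
For $1<j<n$ we have $E_j=e$. Using (7) and (E2) twice,
$$
e(y\,\theta Z_j)=\theta_-\bigl(e(yZ_j)e(vyZ_{j+1})\bigr)
=e(vyZ_{j-1})\,\omega_j(yZ_j)\,e(vyZ_{j+1}).
$$
Together with Lemma 2 this gives, modulo $J_-+J_+$,
$$
\theta\iota E\equiv\omega_1(y_1Z_1)\prod_{j=1}^{n-1}\Bigl[e(vy_jZ_{j+1})\,e(vy_{j+1}Z_j)\,\omega_{j+1}(y_{j+1}Z_{j+1})\Bigr],
$$
with $j$ increasing from left to right.

Only the first two factors in each bracket are out of order. Reorder them using $Z_{j+1}^bZ_j^a=t^{ab}Z_j^aZ_{j+1}^b$. By (E3), with $X=vx_jy_{j+1}$ and $Y=vx_{j+1}y_j$, the result is the image under $\iota$ of the bond factor in (3). Hence $\theta\iota E\equiv\iota G$. Comparing coefficients of $y^m$ gives
$$
\theta\iota f\equiv\iota Qf\pmod{J_-+J_+}\qquad(f\in F).
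$$
Applying Lemma 1 proves (c).

### 3.5. Commutativity

We need completeness of the Bethe covectors only on some open set of parameters. As observed in [DEZ, §3], this follows from the point $t=g_\pm=c_\pm=0$.

At that point (4) reads $\xi_j^{2(n+k)}=1$. Take $\xi_j=\exp(\pi\mathrm i\,m_j/(n+k))$ with integers $1\le m_1<\dots<m_k\le n+k-1$. Then
$$
\Psi_\xi(a)=\Delta(\xi)^{-1}\det\bigl(\xi_i^{\,a_j+j-1}-\xi_i^{-(a_j+j-1)}\bigr)_{i,j}.
$$
For $1\le a_1\le\dots\le a_k\le n$, the set $\{a_j+j-1\}$ runs over all $k$-subsets of $\{1,\dots,n+k-1\}$. Up to nonzero row factors, the matrix $(\Psi_\xi(a))$ is therefore the $k$-th exterior power of the discrete sine matrix. So it is invertible.

The Jacobian of (4) at these solutions is diagonal and nonsingular. By the implicit function theorem, the Bethe covectors form a basis for all sufficiently small parameters. By (c), the coefficients of $Q$ commute on $F_k$ for those parameters with $t\neq0$. Their matrix entries are rational in the parameters, so they commute identically. Theorem 1 is proved. ∎

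## 4. Proof of Theorem 2

**(a)** By (2), the kernel of $aQb$ is $a_x(b^\tau)_yG$. Hence
$$
\sum_\nu a_\nu\tilde b_\nu=0\iff\sum_\nu(a_\nu)_x(b_\nu^\tau)_y\,G=0.\tag{9}
$$
Under this correspondence $\tilde B_j$ becomes multiplication by $y_j$. The letters $\tilde K_j,\tilde\alpha_j,\tilde x_j$ become $(K_j)_y,(\beta_j)_y,(B_j)_y$. The order of tilded letters is reversed.

By (E1),
$$
(K_j)_x\Gamma=W_j\Gamma,\qquad (K_j)_y\Gamma=W_j'\Gamma.\tag{10}
$$
If $c_j=0$, the series for $\varphi_j$ gives $\varphi_j(tp_j)=\rho_j\varphi_j(p_j)$. Therefore
$$
(\beta_j)_xG=\frac{1-\rho_jW_j}{x_j}\,G,\qquad(\beta_j)_yG=\frac{1-\rho_jW'_j}{y_j}\,G.
$$
By (9), this is (5).

For any $c_j$, comparison of coefficients shows that $\Phi=\prod_i\varphi_i(p_i)$ satisfies, in the $x$ variables,
$$
(1-c_jK_j)\beta_j\Phi=y_j(1+g_jvK_j+c_jv^2K_j^2)\Phi.
$$
By (10), $\Gamma K_j\Gamma^{-1}=\kappa_j$ and $\Gamma\beta_j\Gamma^{-1}=d_j$. Multiplying by $\Gamma$ and using (9) gives the first line of (6). The same argument in the $y$ variables gives the second line. The third follows from $(K_j)_x\Phi=(K_j)_y\Phi$.

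All the series involved can also be expanded in the $y$'s, with coefficients polynomial in $v,w$. Each $\tilde B_j$ lowers degree, so only finitely many terms act on a given vector. This proves the statement for numerical $v,w$.

**(b)** Drop the index $j$. The operators $\alpha,\beta$ need not lie in $A$, but
$$
(1-cK)\beta=B,\qquad\alpha(1-cK)=x,\qquad xK\beta=\alpha KB=t^{-1}K(1-K)=:\Lambda.\tag{11}
$$
Since $\kappa=K+xUK$ and $\kappa'=\tilde K+\tilde KyU'$, inside the ordering sign we have
$$
(1-c\kappa)d=B-cU\Lambda-(1-c\kappa)UK,
$$
$$
d'(1-c\kappa')=\tilde x-c\tilde\Lambda U'-\tilde KU'(1-c\kappa').
$$
Also $U\equiv U'\equiv0$ and $W\equiv W'\equiv1$ modulo $(v,w)$. At a site with $c=0$, the generator $K=1-xB$ is redundant. So for each remaining generator $b$ of $A$, the Bäcklund system contains one equation of the form
$$
\tilde b=b+\sum_{r+s\ge1}v^rw^s\sum_\nu a_{rs\nu}\,\tilde b_{rs\nu},\qquad a_{rs\nu},\,b_{rs\nu}\in A,\tag{12}
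$$
where the inner sums are finite.

Each $b_{rs\nu}$ is a polynomial in the generators, and conjugation is multiplicative. Hence (12) expresses each coefficient of $\tilde b$ through elements of $A$ and coefficients of lower total degree in $v,w$. Induction shows that all coefficients are determined and lie in $A$.

**(c)** Different sites commute. At one site,
$$
Kx=txK,\quad BK=tKB,\quad Bx=(1-tK)(1-cK),\quad xB=(1-K)(1-cK/t).
$$
So the one-site algebra is spanned by the elements $x^aK^m$ and $K^mB^b$, with $a,m\ge0$ and $b\ge1$. Their action on monomials of high degree shows that they are linearly independent.

Consequently $A_0$ is the commutative coordinate ring of the product of the surfaces $x_jB_j=(1-K_j)(1-c_jK_j)$. It carries the Poisson bracket
$$
\{a,b\}=\frac{ab-ba}{1-t}\bmod(t-1).
$$
When $c_j=0$ this is the Ablowitz–Ladik bracket $\{B_j,x_j\}=1-x_jB_j$.

By (b), conjugation descends to $A_0[[v,w]]$ and preserves this bracket. It is invertible because it is the identity modulo $(v,w)$. In $A_0$ localised at $1-cK$, the identities (11) hold with $t=1$, $\beta=B/(1-cK)$ and $\alpha=x/(1-cK)$. So the reduction of (12) is exactly the Bäcklund system read with commuting letters. Invariance of $H$ and commutativity follow from Theorem 1(a). ∎

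## 5. The quantum NLS field

The notation of this section is independent of the lattice notation.

Fix $\gamma>0$ and a circle $\mathbb T$. On symmetric functions in $L^2(\mathbb T^N)$, the Hamiltonian is
$$
-\sum_j\partial_j^2+2\gamma\sum_{i<j}\delta(x_i-x_j).
$$
Dorlas [D] proved that its Bethe eigenfunctions form an orthogonal basis. Each Bethe function $\Psi$ is symmetric and continuous and has real quasi-momenta $\lambda_1,\dots,\lambda_N$. Between the walls $x_i=x_j$ it is a linear combination of the waves $\exp(\mathrm i\sum_j\lambda_{\pi(j)}x_j)$, $\pi\in S_N$. On the walls it satisfies
$$
(\partial_i-\partial_j)\Psi=\gamma\Psi\quad\text{at }x_i=x_j+0.\tag{13}
$$
Let $\mathcal D$ be the linear span of the Bethe functions for all $N$. It is dense in Fock space.

For real $h$, let $Q_h$ be the diagonal operator with eigenvalues $\prod_j(1+\mathrm ih\lambda_j)$, on its maximal domain. This is the Baxter operator. It satisfies $Q_h^*=Q_{-h}$, $\|Q_h^{-1}\|\le1$ and $Q_h\mathcal D=\mathcal D$.

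On continuous $N$-particle functions put $\psi(x)\Psi=\sqrt N\,\Psi(x,\cdot)$, and set $\tilde\psi(x)=Q_h\psi(x)Q_h^{-1}$. Creation fields are understood as forms, with the inner product antilinear in its first argument:
$$
\langle\Phi,\psi^\dagger(x)^mF\rangle=\langle\psi(x)^m\Phi,F\rangle,\qquad
\langle\Phi,\tilde\psi^\dagger(x)\Psi\rangle=\langle\psi(x)Q_h^*\Phi,Q_h^{-1}\Psi\rangle .
$$
Thus $\tilde\psi^\dagger$ means $Q_h\psi^\dagger Q_h^{-1}$, not the adjoint of $\tilde\psi$.

**Theorem 3.** Every product $\tilde\psi(z_1)\cdots\tilde\psi(z_m)$ is defined on $\mathcal D$, including at coinciding points. For every $x\in\mathbb T$, as forms on $\mathcal D\times\mathcal D$,
$$
\psi=\tilde\psi+h\,\partial_x\tilde\psi+\gamma h^2\,\psi^\dagger\tilde\psi^2,\qquad
\tilde\psi^\dagger=\psi^\dagger-h\,\partial_x\psi^\dagger+\gamma h^2\,(\psi^\dagger)^2\tilde\psi .\tag{14}
$$

For commuting fields, (14) is the elementary Bäcklund transformation of the NLS system. Indeed, multiplying out shows that it is equivalent to the Darboux equation $\partial_xD=\tilde LD-DL$, where
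$$
L=\begin{pmatrix}\zeta&\gamma\psi^\dagger\\ \psi&0\end{pmatrix},\qquad
D=\begin{pmatrix}1-h\zeta+\gamma h^2\psi^\dagger\tilde\psi&-\gamma h\psi^\dagger\\-h\tilde\psi&1\end{pmatrix}.
$$

Formal differentiation of Tsvetkov's Wick symbol [T, BD] suggests (14). The difficulty is that $Q_h$ is unbounded and of order $N$, while $\psi(x)\Psi$ has a cusp at $x$ in every variable. Lemma 3 deals with this.

### Jump relations

For a Bethe function $\Psi$ and a set $S$ of its variables, let
$$
\Psi^h_S=\prod_{i\in S}(1+h\partial_i)\Psi,
$$
computed pointwise off the walls. This is a bounded, piecewise smooth function. If $S$ contains all the variables, it equals $Q_h\Psi$. We need two facts.

**(J1)** $\Psi_S^h$ extends continuously to points where the only coincidences are among variables outside $S$. Indeed, it is symmetric in those variables, and the permutations fixing such a point act transitively on the adjacent regions.

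**(J2)** Let $i\in S$ and $j\notin S$. As $x_j$ increases through $x_i$, the function $\Psi^h_S$ jumps by $-\gamma h\,\Psi^h_{S\setminus i}$. Indeed, (13) and symmetry show that $\partial_i\Psi$ jumps by $-\gamma\Psi$, and the other derivatives are tangent to this wall. By taking limits, this remains true when other variables outside $S$ coincide with each other away from $x_i$.

**Lemma 3.** Let $\Psi$ be a Bethe function of $N+m$ variables. Fix any $z_1,\dots,z_m$ and put $F=\Psi(z_1,\dots,z_m,\cdot)$. Then $F$ lies in the domain of $Q_h$, and $Q_hF$ equals the pointwise expression $F^h_{[N]}$, where $[N]=\{1,\dots,N\}$.

*Proof.* Let $\Phi$ be an $N$-particle Bethe function with quasi-momenta $\lambda_j$. Consider a decomposition of $[N]$ into two sets $I,J$ and a collection $P$ of unordered pairs, all disjoint. Put
$$
[I,J,P]=\int\overline{\Phi^{-h}_I}\;F^h_J\prod_{\{a,b\}\in P}\delta(x_a-x_b)\,dx .
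$$
The delta functions only identify undifferentiated variables. By (J1), this is an ordinary integral of a bounded function.

Now let $I,J,P$ decompose $[N]\setminus\{j\}$. The difference $[I,J\cup j,P]-[I\cup j,J,P]$ is the integral of the pointwise derivative $h\,\partial_j(\overline{\Phi_I^{-h}}F_J^h)$. On a circle, the integral of the derivative of a piecewise smooth function is minus the sum of its jumps. For generic values of the other integration variables, (J1) and (J2) list all the jumps in $x_j$. We obtain
$$
[I,J\cup j,P]-[I\cup j,J,P]
=\gamma h^2\Bigl(\sum_{i\in J}[I,J\setminus i,P+ij]-\sum_{i\in I}[I\setminus i,J,P+ij]\Bigr),\tag{15}
$$
where $P+ij$ is $P$ with the pair $\{i,j\}$ added.

Put $\mu(s)=2\gamma h^2s(1-s)$ and sum over all decompositions of $[N]$:
$$
\mathcal I(s)=\sum s^{|I|}(1-s)^{|J|}\mu(s)^{|P|}\,[I,J,P].
$$
Also put
$$
\mathcal J(s)=\sum_{i<j}\ \sum s^{|I|}(1-s)^{|J|}\mu(s)^{|P|}\,[I,J,P+ij],
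$$
where the inner sum is over decompositions of $[N]\setminus\{i,j\}$.

Differentiate $\mathcal I$. The factor $\mu^{|P|}$ contributes $\mu'\mathcal J$. The factors $s^{|I|}(1-s)^{|J|}$ contribute minus the weighted sum of the left sides of (15), over all $j$ and all decompositions of $[N]\setminus\{j\}$. On the right side of (15), an index $i\in J$ carries weight $1-s$, an index $i\in I$ carries weight $s$, and each unordered pair occurs twice. Therefore
$$
\mathcal I'(s)=\bigl(\mu'(s)-2\gamma h^2(1-2s)\bigr)\mathcal J(s)=0.
$$
Since $\mu(0)=\mu(1)=0$, the equality $\mathcal I(0)=\mathcal I(1)$ reads
$$
\langle\Phi,F^h_{[N]}\rangle=\langle Q_{-h}\Phi,F\rangle=\prod_j(1+\mathrm ih\lambda_j)\,\langle\Phi,F\rangle .
$$
The function $F^h_{[N]}$ is symmetric and square integrable, and the $\Phi$ form an orthogonal basis. This proves the lemma. ∎

### Proof of Theorem 3

By Lemma 3, the products
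$$
\tilde\psi(z_1)\cdots\tilde\psi(z_m)=Q_h\psi(z_1)\cdots\psi(z_m)Q_h^{-1}
$$
are defined on $\mathcal D$.

Let $\Psi(x,x_1,\dots,x_N)$ and $\Phi(x_1,\dots,x_N)$ be Bethe functions, and let $S=[N]$. By (J2), as distributions in $x$,
$$
Q_h\Psi=(1+h\partial_x)\Psi^h_S+\gamma h^2\sum_{i=1}^N\delta(x-x_i)\Psi^h_{S\setminus i}.
$$
Multiply by $\sqrt{N+1}\,\overline\Phi$ and integrate over $x_1,\dots,x_N$. The $N$ contact terms are equal by symmetry. Apply Lemma 3 with one frozen variable and with two, noting that $N\sqrt{N+1}=\sqrt N\sqrt{N(N+1)}$. This gives
$$
\langle\Phi,\psi(x)Q_h\Psi\rangle=(1+h\partial_x)\langle\Phi,Q_h\psi(x)\Psi\rangle
+\gamma h^2\langle\psi(x)\Phi,Q_h\psi(x)^2\Psi\rangle.\tag{16}
$$
Both Bethe functions have definite total momentum, and $Q_h$ commutes with translations. So every term of (16) is a constant times one exponential in $x$, and (16) holds pointwise. For other pairs of particle numbers all terms vanish. Thus (16) holds on $\mathcal D\times\mathcal D$.

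Replacing $\Psi$ by $Q_h^{-1}\Psi$ gives the first equation of (14).

For the second, apply (16) with $-h$ in place of $h$ and with $\Phi,\Psi$ interchanged, and take complex conjugates. Lemma 3 allows $Q_{-h}$ to be moved across the inner products. We get
$$
\langle\psi(x)Q_h^*\Phi,\Psi\rangle=(1-h\partial_x)\langle\psi(x)\Phi,Q_h\Psi\rangle
+\gamma h^2\langle\psi(x)^2\Phi,Q_h\psi(x)\Psi\rangle .
$$
Replacing $\Psi$ by $Q_h^{-1}\Psi$ gives the second equation of (14). ∎
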